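\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[T1]{fontenc}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Set-up}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\PsAut}{PsAut}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Amp}{Amp}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\Pic}{Pic}
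\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Supp}{Supp}
\newcommand{\Psef}{\overline{\operatorname{Eff}}}
\newcommand{\Mov}{\overline{\operatorname{Mov}}}

\title{On the cone conjecture and nonvanishing for real divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Kawamata--Morrison cone conjecture one divisor class at a time. Given the existence of good minimal models, we prove that the conjecture, absolute and relative, is equivalent to a nonvanishing statement: a pseudoeffective real class on a klt $K$-trivial pair either dominates a nonzero effective divisor or has zero in the closure of its orbit. It is also equivalent to an approximation property in which no group appears.
\end{abstract}

\maketitle

\section{Introduction}

The cones of divisors of a $K$-trivial variety can have irrational extremal rays, and their rational rays can accumulate. The cone conjecture of Morrison, Kawamata and Totaro \cite{Mor93, Kaw97, Tot10} attributes both phenomena to symmetries of the variety.

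\begin{definition}
A klt $K$-trivial fibration is a $\Q$-factorial klt pair $(X,B)$ with a projective fibration $X\to S$ onto a normal quasi-projective variety such that $K_X+B\sim_{\R,S}0$. If $S$ is a point we call $(X,B)$ a klt $K$-trivial pair.
\end{definition}

\begin{conjecture}\label{conj:cone}
Let $(X,B)\to S$ be a klt $K$-trivial fibration. There is a rational polyhedral fundamental domain for the action
\begin{enumerate}[(1)]
\item of $\Aut(X/S,B)$ on $\Nef^e(X/S)=\Nef(X/S)\cap\Eff(X/S)$;
\item of $\PsAut(X/S,B)$ on $\Mov^e(X/S)=\Mov(X/S)\cap\Eff(X/S)$.
\end{enumerate}
\end{conjecture}

Over a point the conjecture is known for surfaces \cite{Tot10}, abelian varieties \cite{PS12} and irreducible holomorphic symplectic (IHS) manifolds \cite{Mar11, AV17, AV20}. Given good minimal models, it is also known for rationally connected pairs \cite{Xu26}. H\"oring, Pacienza and Xie \cite{HPX24} proved it for fibrations in IHS manifolds of the known deformation types. Building on \cite{GLSW24, LZ22}, they also related items (1) and (2) in the relative setting. As in these papers we need the minimal model program.

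\begin{assumption}\label{ass:gmm}
Projective klt pairs of dimension at most $n$ with pseudoeffective log canonical divisor have good minimal models.
\end{assumption}

This is classical for $n\le3$. A proof for all $n$ was announced in 2026, see \cite{LA26} and the discussion in \cite[Section 1]{Xu26}. We keep it as an explicit hypothesis.

Conjecture \ref{conj:cone} makes a simple prediction about a single real class: a pseudoeffective class which does not dominate an effective divisor can be shrunk to zero by pseudoautomorphisms. Our main result is that this prediction already implies the whole conjecture. We write $\alpha\le\beta$ if $\beta-\alpha$ is pseudoeffective.

\begin{theorem}\label{thm:main}
Under Assumption \ref{ass:gmm} the following statements are equivalent.
\begin{enumerate}[(a)]
\item Both parts of Conjecture \ref{conj:cone} hold for all klt $K$-trivial fibrations of relative dimension at most $n$.
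\item Let $(X,B)$ be a klt $K$-trivial pair of dimension at most $n$, and let $D$ be a pseudoeffective real class such that $E\le D$ for no effective $\R$-divisor $E\ne0$. Then $0$ lies in the closure of the orbit $\PsAut(X,B)\cdot D$.
\item For all $(X,B)$ and $D$ as in (b), there are big integral Weil divisors $A_1,A_2,\dots$ on $X$ such that
\[
iD\le A_i\quad\text{for all } i,\qquad \sup_i\vol(A_i)<\infty .
\]
\end{enumerate}
\end{theorem}

No uniformity in $D$ is required, and (c) mentions neither a group nor a polyhedron. So the conjecture cannot fail merely through an accumulation of rational faces. If it fails, then some pair carries one real class which witnesses the failure.

Theorem \ref{thm:main} follows by induction from a statement about one pair, which applies to the nef cone as well.

\begin{setup}\label{setup}
Let $(X,B)$ be a klt $K$-trivial pair. We treat two cases together.
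\begin{itemize}
\item[-] The effective case: $\cA=\Psef(X)$, and $\Gamma$ is the image of $\PsAut(X,B)$ in $\mathrm{GL}(N^1(X))$.
\item[-] The nef case: $\cA=\Nef(X)$, and $\Gamma$ is the image of $\Aut(X,B)$.
\end{itemize}
Set $\cA^e=\cA\cap\Eff(X)$. The cone conjecture holds for $\cA$ if $\cA^e=\Gamma\Pi$ for some rational polyhedral cone $\Pi$. A class $D\in\cA$ has an effective part if $D-E\in\cA$ for some $0\neq E\in\cA^e$. For $0\ne E\in \cA^e$, the Iitaka fibre of $E$ is a very general fibre, with its induced boundary, of the semiample fibration on a good minimal model of $(X,B+\epsilon E)$, where $0<\epsilon\ll1$.
\end{setup}

An Iitaka fibre has smaller dimension than $X$, or else the same dimension and smaller Picard number.

\begin{theorem}\label{thm:one}
In Set-up \ref{setup}, suppose that Assumption \ref{ass:gmm} holds for $n=\dim X$. Consider the following statements.
\begin{enumerate}[(a)]
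\item The cone conjecture holds for $\cA$.
\item If $D\in\cA$ has no effective part, then $0\in\overline{\Gamma D}$.
\item If $D\in\cA$ has no effective part, then there are big integral Weil divisors $A_i\in\cA$ of bounded volume with $iD\le A_i$.
\end{enumerate}
Then $(a)\Rightarrow(b)\Leftrightarrow(c)$. If the corresponding cone conjecture holds for the Iitaka fibre of every $0\ne E\in\cA^e$, then all three statements are equivalent.
\end{theorem}

\begin{corollary}\label{cor:closed}
Under Assumption \ref{ass:gmm}, let $(X,B)$ be a klt $K$-trivial pair of dimension $n$. Suppose that, for every fibration $X\to T$ with $\dim T>0$, the very general fibre has dimension at most two or is abelian, IHS or rationally connected. If every nonzero nef class on $X$ has an effective part, for instance if $\Nef^e(X)$ is closed, then Conjecture \ref{conj:cone}(1) holds for $(X,B)$.
\end{corollary}

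These results fall short of the conjecture itself. We do not prove (b) or (c) for strict Calabi--Yau varieties.

Theorem \ref{thm:one} is modelled on the description of geometrically finite Kleinian groups by their limit points, due to Beardon and Maskit \cite{BM74}. Dirichlet domains were used for the cone conjecture by Totaro \cite{Tot10}, and for general cones by Looijenga \cite{Loo14}. Our cones are not hyperbolic, and the role of the cusps is played by the effective classes. The technical core of the paper is Proposition \ref{prop:local}, which describes the cone near such a class. It needs no information on the base of the Iitaka fibration.

To use the hypothesis on the fibres we must pass from a very general fibre to the total space. This is done in Section \ref{sec:fibre}. That passage is known in many cases \cite{Kaw97, LZ22, Li23, HPX24}, and we include it as a tool in the quantitative form that we need. The use of translations goes back to Kawamata and Li \cite{Kaw97, Li23}. For earlier descent results see \cite{BLvL20, Gac25}. Section \ref{sec:ex} contains two examples.

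\section{Notation and basic definitions}

We work over $\C$ and use the terminology of \cite{KM98}. Assumption \ref{ass:gmm} is in force, and all klt $K$-trivial fibrations have relative dimension at most $n$.

\subsection{The relative setting}

The space $N^1(X/S)$ has real coefficients, and its lattice is generated by the Weil divisors. The relative cones are defined as in \cite[Section 2]{HPX24}. The groups $\Aut(X/S,B)$ and $\PsAut(X/S,B)$ consist of the automorphisms, respectively pseudoautomorphisms, over $S$ which preserve $\Supp B$. They act by push-forward. The subgroups preserving $B$ itself have finite index. After perturbing coefficients we may and do assume that $B$ is a $\Q$-divisor with $K_X+B\sim_{\Q,S}0$.

A very general fibre $F$ need not be $\Q$-factorial. In the effective case, the cone conjecture for $F$ means that for a small $\Q$-factorialisation $F'\to F$. In the nef case it refers to $F$ itself.

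\begin{remark}\label{rem:face}
The nef cone conjecture for $F'$ implies that for $F$. Indeed $\Nef(F)$ is a face of $\Nef(F')$, and its stabiliser acts on $F$. If a translate of this face meets a polyhedral cone $\Pi$ in a relative interior point, then it is the smallest face of $\Nef(F')$ containing some face of $\Pi$. So only finitely many translates do so, and Lemma \ref{lem:type} below applies to the stabiliser.
\end{remark}

\subsection{Birational geometry}

Good minimal models over $S$ exist as soon as they exist on a very general fibre, by \cite[Theorem 2.12]{HX13} and \cite[Theorem 2.2]{Li23}. We use the geography of models in the following form, see \cite[Theorems 2.6 and 2.7]{LZ22} and \cite[Sections 3 and 4]{HPX24}.

\begin{theorem}\label{thm:geo}
Let $(X,B)\to S$ be a klt $K$-trivial fibration and let $\Pi\subset\Eff(X/S)$ be a rational polyhedral cone. Then $\Pi\cap\Nef(X/S)$ and $\Pi\cap\Mov(X/S)$ are rational polyhedral. Moreover $\Pi$ meets the ample cones of only finitely many marked small $\Q$-factorial modifications (SQM) of $X$ over $S$.
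\end{theorem}

In particular $\Nef^e(X/S)$ is spanned by rational classes.

\begin{lemma}\label{lem:regular}
Let $\Pi$ be as above and let $G\subset\PsAut(X/S,B)$ be a subgroup. There is a rational polyhedral cone $\Pi'\subset\Nef^e(X/S)$ such that
\[
\Amp(X/S)\cap G\Pi\subset\big(G\cap\Aut(X/S,B)\big)\Pi'.
\]
\end{lemma}

\begin{proof}
Let $g_k\Amp(X/S)$, with $g_k\in G$, be the finitely many $G$-translates of the ample cone which meet $\Pi$. If $\alpha$ is ample and $g\alpha\in\Pi$, then some $g_k^{-1}g$ preserves the ample cone, so it is an automorphism. Thus we can take for $\Pi'$ the sum of the cones $g_k^{-1}\Pi\cap\Nef(X/S)$.
\end{proof}

\subsection{Polarisations}

The next two results are used only for statement (c).

\begin{theorem}[{\cite[Corollaries 1.4 and 1.6]{Bir23}}]\label{thm:birkar}
Consider projective klt pairs $(Z,B_Z)$ of fixed dimension, with $K_Z+B_Z\sim_\Q0$ and coefficients in a fixed finite set. There is an $m\in\N$ such that $|mN|$ is birational for every nef and big integral divisor $N$ on $Z$. If $N\geq 0$ and $\vol(N)$ is bounded, then the pairs $(Z,\Supp(B_Z+N))$ form a bounded family.
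\end{theorem}

\begin{theorem}[{\cite[Theorems C and D]{Ser26}}]\label{thm:ser}
Let $(X,B)$ be a klt $K$-trivial pair. The big and movable Weil classes of a given volume form finitely many $\PsAut(X,B)$-orbits. The big and nef Cartier classes of a given volume form finitely many $\Aut(X,B)$-orbits.
\end{theorem}

\section{Dirichlet domains}\label{sec:dir}

Let $V$ be a finite-dimensional real vector space with a lattice. Let $C\subset V$ be an open convex cone whose closure contains no line, and let $C_+$ be the convex hull of the rational points of $\overline C$. Let $\Gamma\subset\mathrm{GL}(V)$ preserve $C$ and the lattice. Fix an integral linear form $\deg$ which is positive on $\overline C\setminus\{0\}$. The \emph{Dirichlet domain} is the closed convex cone
\[
\cD_\Gamma=\{x\in\overline C\mid \deg x\le\deg gx\ \text{ for all } g\in\Gamma\}.
\]

\begin{lemma}\label{lem:dickson}
Let $\Pi\subset\overline C$ be a rational polyhedral cone.
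\begin{enumerate}[(a)]
\item We have $\Pi\subset\Gamma\cD_\Gamma$, and $\Pi\cap\cD_\Gamma$ is rational polyhedral.
\item The set $\cD_\Gamma\cap\Gamma\Pi$ is a finite union of rational polyhedral cones. In particular it is closed.
\item Only finitely many $g\in\Gamma$ satisfy $g\Pi\cap\cD_\Gamma\cap C\ne\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a_1,\dots,a_r$ be integral generators of $\Pi$ and set $d(g)=(\deg ga_j)_j\in\N^r$. By Dickson's lemma there are $g_1,\dots,g_s\in\Gamma$ such that every $d(g)$ dominates some $d(g_k)$ coordinatewise. Hence $\inf_g\deg gx=\min_k\deg g_kx$ for $x\in\Pi$. This gives (a).

Let $x=\sum_{j\in J}x_ja_j$ with all $x_j>0$, and suppose that $gx\in\cD_\Gamma$. Choose $k$ with $d(g_k)\le d(g)$. Since $gx$ has minimal degree in its orbit, we get $\deg ga_j=\deg g_ka_j$ for $j\in J$. So the lattice vectors $ga_j$, for $j\in J$, belong to a finite set independent of $x$ and $g$. Thus $\cD_\Gamma\cap\Gamma\Pi$ is covered by finitely many rational polyhedral cones contained in $\Gamma\Pi$, and (b) follows from (a).

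If moreover $x\in C$, then $a=\sum_{j\in J}a_j$ lies in $C$, so its stabiliser is finite. Since $ga$ takes finitely many values, we obtain (c).
\end{proof}

By (a) the convex set $\cD_\Gamma$ meets $C$. Hence
\begin{equation}\label{eq:closure}
\cD_\Gamma=\overline{\cD_\Gamma\cap C}.
\end{equation}
The action is \emph{of polyhedral type} if $C\subset\Gamma\Pi$ for some rational polyhedral cone $\Pi\subset\overline C$. This property passes to subgroups of finite index.

\begin{lemma}\label{lem:type}
The action is of polyhedral type if and only if $\cD_\Gamma$ is rational polyhedral. In this case $\Gamma\Pi=\Gamma\cD_\Gamma=C_+$ for every $\Pi$ as above, the group $\Gamma$ is finitely generated, and $C_+$ has a rational polyhedral fundamental domain.
\end{lemma}

\begin{proof}
If $C\subset\Gamma\Pi$, then \eqref{eq:closure} and Lemma \ref{lem:dickson}(b) show that $\cD_\Gamma$ is a finite union of rational polyhedral cones contained in $\Gamma\Pi$. Being convex, it is rational polyhedral. Lemma \ref{lem:dickson}(a) gives $C_+\subset\Gamma\cD_\Gamma$ in general, which yields the converse and the equalities. The last two assertions are \cite[Application 4.14 and Corollary 4.15]{Loo14}.
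\end{proof}

\begin{lemma}\label{lem:descent}
Let $\cG\to\Gamma$ be a surjective homomorphism with kernel $N$, and suppose that the action of $\Gamma$ is of polyhedral type. Assume that $N$ has an abelian subgroup $M$ of finite index, normal in $\cG$, on which multiplication by every positive integer has finite kernel and cokernel. Let $W\subset\cG$ be a finite subgroup. Then the action of its centraliser $Z$ on $C\cap V^W$ is of polyhedral type.
\end{lemma}

\begin{proof}
For any action of $W$ on $M$, multiplication by $|W|$ on $H^1(W,M)$ is zero and has finite kernel. So this group is finite. By twisting \cite[I.5.5]{Ser97}, the set $H^1(W,N)$ is finite too.

Let $\Sigma$ be the set of $g\in\cG$ which map some point of $C\cap V^W$ into $\cD_\Gamma$. For $g\in\Sigma$ the group $gWg^{-1}$ fixes a point of $\cD_\Gamma\cap C$. By Lemma \ref{lem:dickson}(c), applied to $\Pi=\cD_\Gamma$, the maps $w\mapsto gwg^{-1}$ induce only finitely many homomorphisms $W\to\Gamma$.

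Suppose that $g$ and $gu$ induce the same homomorphism. Then $w\mapsto uwu^{-1}w^{-1}$ is a cocycle with values in $N$. If $u$ and $u'$ give cohomologous cocycles, then $u'\in NuZ$. So $\Sigma$ is contained in finitely many double cosets $Ng_kZ$. Since $C\subset\Gamma\cD_\Gamma$, the $Z$-translates of the rational polyhedral cone $\sum_k(g_k^{-1}\cD_\Gamma\cap V^W)$ cover $C\cap V^W$.
\end{proof}

\section{From the fibre to the total space}\label{sec:fibre}

Let $(X,B)\to S$ be a klt $K$-trivial fibration. Let $K=\C(S)$, and let $(Y,B_Y)$ be the generic fibre. We define $\cA(Y)$ and $\cA^e(Y)$ as in Set-up \ref{setup}. The group $G_Y$ is $\PsAut(Y,B_Y)$ in the effective case and $\Aut(Y,B_Y)$ in the nef case. We fix a degree function $\deg_Y$ on $N^1(Y)$.

The identity component $A$ of the automorphism group scheme of $(Y,B_Y)$ is an abelian variety, isogenous to the Albanese variety through any orbit map \cite[Theorem 4.5]{Xu20}. So pull-back by an orbit map defines an isogeny $\iota\colon\Pic^0_Y\to A^\vee$. By rigidity it does not depend on the orbit, and it is defined over $K$.

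\begin{lemma}\label{lem:extend}
A subgroup of finite index of $G_Y$ is contained in $\PsAut(X/S,B)$. It can be chosen to fix any given finite set of vertical prime divisors, and every exceptional divisor over $X$ with log discrepancy at most one.
\end{lemma}

\begin{proof}
First pass to the subgroup which fixes each component of $B_Y$. Choose a rational $m$-canonical form $\omega$ on $X$ such that $\operatorname{div}(\omega)+mB$ is a pull-back from $S$. The group multiplies $\omega$ by a character with values in $K^*$, which has finite image by \cite[Theorem 1.1]{FG14}. The kernel of this character preserves all log discrepancies of $(X,B)$.

Since $(X,B)$ is klt, finitely many exceptional divisors over $X$ have log discrepancy at most one. The horizontal ones are permuted, because the group acts on $Y$ by pseudoautomorphisms. A vertical divisor of log discrepancy at most one, exceptional or not, also has a finite orbit. Indeed its centre on $S$ is preserved, and only finitely many prime divisors of $X$ lie over that centre. Hence a subgroup of finite index fixes all the divisors in the statement and all components of $B$. It then permutes the prime divisors of $X$, so it consists of pseudoautomorphisms.
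\end{proof}

For the rest of this section we assume that the cone conjecture, effective or nef, holds for a very general fibre.

\begin{lemma}\label{lem:generic}
The action of $G_Y$ on the interior of $\cA(Y)$ is of polyhedral type, and $\cA^e(Y)=\cA(Y)_+$.
\end{lemma}

\begin{proof}
A very general fibre is identified with $Y_{\overline K}$ by an isomorphism of fields $\C\simeq\overline K$ \cite[Lemma 2.1]{Via13}. So the conjecture holds for $Y_{\overline K}$. In the effective case we work here with numerical classes of Weil divisors.

By Lemma \ref{lem:type} the image of $G_{Y_{\overline K}}$ is finitely generated. Choose a finite Galois extension $K'/K$, with group $W$, over which generators of this image and of the lattice are defined. Then $\cG=G_{Y_{K'}}\rtimes W$ acts, and the action is of polyhedral type. Taking norms shows that $N^1(Y)$, $\cA(Y)$, $\cA^e(Y)$ and $\cA(Y)_+$ are the $W$-invariant parts of the corresponding objects for $Y_{\overline K}$. This gives the equality.

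An element of $G_{Y_{K'}}$ which acts trivially fixes an ample class, so it is an automorphism. The automorphisms of the pair which fix an ample class form an algebraic group with identity component $A$. Hence $M=A(K')$ has finite index in the kernel of the action of $\cG$. By the Lang--N\'eron theorem, $M$ is an extension of a finitely generated group by the group of points of a complex abelian variety. So Lemma \ref{lem:descent} applies. Finally $G_Y=G_{Y_{K'}}^W$ has finite index in the centraliser of $W$.
\end{proof}

\begin{proposition}\label{prop:fibre}
Let $V=N^1(X/S)$. If $S$ is projective we also allow $V=N^1(X)$. Let $L\subset V$ be the span of the vertical prime divisors, and let $G\subset G_Y$ be a subgroup of finite index contained in $\PsAut(X/S,B)$. Then there are effective divisors $P_1,\dots,P_r$ on $X$ and a constant $c$ with the following property.

For every effective $\R$-divisor $\Delta$ on $X$ with $\Delta_Y\in\cA(Y)$, there are $g\in G$ and $x_j\ge0$ such that
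\[
g\Delta\in\sum_jx_jP_j+L,\qquad \sum_jx_j\le c\deg_Y\Delta_Y .
\]
\end{proposition}

\begin{proof}
Taking closures of divisors defines a $G$-equivariant linear map $\Pic(Y)_\R\to V/L$. By Lemmas \ref{lem:generic} and \ref{lem:type}, the Dirichlet domain of $G$ in $\cA(Y)$ is spanned by nonzero effective Cartier divisors $H_1,\dots,H_s$ on $Y$. After applying an element of $G$ which does not increase $\deg_Y\Delta_Y$, we have
\[
\Delta_Y\equiv\sum_{j\in J}y_jH_j,\qquad y_j>0,\qquad \sum_{j\in J}y_j\le c\deg_Y\Delta_Y .
\]
So $Q=\Delta_Y-\sum y_jH_j$ lies in $\Pic^0(Y)_\R$. Let $\theta_j\colon A\to\Pic^0_Y$ be the homomorphism $a\mapsto a^*H_j-H_j$.

\medskip
\emph{Step 1. There is $z\in A(K)\otimes\R$ with $Q=\sum_{j\in J} y_j\theta_j(z)$.}

Let $o\colon A\to Y$ be the orbit map of a geometric point outside the supports of $\Delta_Y$ and of the $H_j$. Then $\phi_j=\iota\circ\theta_j$ is the symmetric homomorphism attached to the nef divisor $o^*H_j$. Let $A_0$ be the identity component of the kernel of $\sum_{j\in J}\phi_j$.

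For $j\in J$ the divisor $o^*H_j$ is numerically trivial on $A_0$, hence so is $o^*\Delta_Y$. These restrictions to $A_0$ are effective divisors, so they vanish. Thus $\iota(Q)$ maps to zero in $A_0^\vee(K)\otimes\R$. By Poincar\'e reducibility, $\iota(Q)\in(A/A_0)^\vee(K)\otimes\R$.

The $\phi_j$ with $j\in J$ descend to $A/A_0$. There $\sum y_j\phi_j$ corresponds to an ample real class, so it is invertible in $\operatorname{Hom}\big(A/A_0,(A/A_0)^\vee\big)\otimes\R$. Since $A(K)\otimes\R$ surjects onto $(A/A_0)(K)\otimes\R$ and $\iota$ is an isogeny, we find $z$.

\medskip
\emph{Step 2. Conclusion.}

The group $M=A(K)\cap G$ has finite index in $A(K)$. Its image under $\Theta=(\theta_1,\dots,\theta_s)$ lies in the lattice of $(V/L)^s$. So this image is generated by the images of finitely many elements $m_1,\dots,m_k\in M$, which do not depend on $\Delta$. Set $m_I=\sum_{i\in I}m_i$ for $I\subset\{1,\dots,k\}$. Write $\Theta(z)$ in these generators and separate the integral and fractional parts. Since the unit cube is the convex hull of its vertices, we get
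\[
\Theta(z)=\Theta(m)+\sum_I\lambda_I\Theta(m_I),\qquad m\in M,\quad\lambda_I\ge0,\quad\sum_I\lambda_I=1 .
\]
The group $A$ acts trivially on $\Pic^0_Y$. Therefore, in $V/L$,
\[
(-m)^*\Delta=\sum_{j\in J}y_j\Big(H_j+\sum_I\lambda_I\theta_j(m_I)\Big)=\sum_{j\in J}\sum_Iy_j\lambda_I\,m_I^*H_j .
\]
We take for $P_1,\dots,P_r$ the closures of the divisors $m_I^*H_j$.
\end{proof}

\begin{corollary}\label{cor:relative}
In the nef case Conjecture \ref{conj:cone}(1) holds for $(X,B)\to S$. In the effective case both parts of Conjecture \ref{conj:cone} hold.
\end{corollary}

\begin{proof}
Take $V=N^1(X/S)$. Every vertical class is effective over $S$. So $\Pi=\sum\R_{\ge0}P_j+L$ is a rational polyhedral cone in $\Eff(X/S)$. In both cases $\Amp(X/S)\subset G\Pi$, so item (1) follows from Lemmas \ref{lem:regular} and \ref{lem:type}.

In the effective case $G\Pi=\Eff(X/S)$. Hence $\Mov^e(X/S)=G\Pi'$, where $\Pi'=\Pi\cap\Mov(X/S)$ is rational polyhedral. Let $p$ be the quotient by the largest linear subspace of $\Mov(X/S)$. This subspace is rational, see \cite[Section 2.2]{LZ26}. The action on $p(\Mov(X/S))$ is of polyhedral type, and $p(\Mov^e(X/S))=p(\Mov(X/S))_+$ by Lemma \ref{lem:type}. By \cite[Theorem 1.1(1)]{LZ26}, these two properties imply item (2).
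\end{proof}

\section{The cone near an effective class}\label{sec:local}

We return to Set-up \ref{setup} and fix an integral form $\deg$ which is positive on $\Psef(X)\setminus\{0\}$. The results of Section \ref{sec:dir} apply to the interior $\cA^\circ$.

Let $0\neq E\in\cA^e$. Let $\varphi\colon X\dashrightarrow X'$ be a good minimal model of $(X,B+\epsilon E)$, and let $f\colon X'\to T$ be its semiample fibration. In the nef case we take $\varphi=\mathrm{id}$. In the effective case our statements do not change if $X$ is replaced by an SQM. So by \cite[Corollary 1.4.3]{BCHM10} we may assume that $\varphi$ is a morphism. It is crepant for $(X,B)$, and
\begin{equation}\label{eq:iitaka}
E\equiv\varphi^*f^*H_T+N ,
\end{equation}
where $H_T$ is an ample $\R$-divisor and $N\ge0$ has as its support the union of all $\varphi$-exceptional divisors.

Let $L(E)\subset N^1(X)$ be the span of the prime divisors $Z$ such that the class $E-\delta Z$ is effective for some $\delta>0$. By \eqref{eq:iitaka}, these are exactly the prime divisors which are $\varphi$-exceptional or vertical over $T$. Note that $E\in L(E)$, and that $L(E)\subset L(E+E')$ for every $E'\in\cA^e$.

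\begin{lemma}\label{lem:vertical}
If $v\in L(E)$ is pseudoeffective, then $v+E$ is effective.
\end{lemma}

\begin{proof}
Represent $v$ by a combination of exceptional and vertical prime divisors. Its restriction to a very general fibre of $X\to T$ is pseudoeffective and exceptional over the fibre of $f$. So this restriction is an effective divisor \cite[Corollary 13]{KL09}, of Iitaka dimension zero.

Hence $v$ has a good minimal model $\psi\colon X\dashrightarrow X_1$ over $T$, whose semiample fibration $h\colon X_1\to T_1$ has base birational to $T$. We get $v\equiv\psi^*h^*\beta+N_1$, where $N_1\ge0$ is $\psi$-exceptional and $\beta$ is an $\R$-Cartier divisor on $T_1$. Since $h^*\beta\equiv\psi_*v$ is pseudoeffective, so is $\beta$. The sum of $\beta$ and the pull-back of $H_T$ is therefore big, hence effective. Now use \eqref{eq:iitaka}.
\end{proof}

\begin{proposition}\label{prop:local}
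Suppose that the cone conjecture holds for the Iitaka fibre of $E$. Then there are a subgroup $G\subset\Gamma$ fixing $E$, a rational polyhedral cone $\Pi\subset\cA^e$ and a number $t>0$ such that
\[
E+t\alpha\in G\Pi\qquad\text{for all }\alpha\in\cA^\circ\text{ with }\deg\alpha\le1 .
\]
\end{proposition}

\begin{proof}
Write $L=L(E)$. Choose exceptional or vertical prime divisors $Z_1,\dots,Z_l$ which span $L$. For small $\delta>0$ the classes $E\pm\delta Z_i$ have effective representatives, and the components of these representatives lie in $L$. The components span a rational polyhedral cone $\Pi_L\subset L\cap\Eff(X)$ which is a neighbourhood of $E$ in $L$.

Apply Lemma \ref{lem:extend} to $(X',\varphi_*B)\to T$. The $\varphi$-exceptional divisors have log discrepancy at most one. So we get a subgroup $G'\subset G_Y$ of finite index which acts by pseudoautomorphisms on both $X'$ and $X$, and fixes every $Z_i$. In particular $G'$ acts trivially on $L$.

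The space $N^1(X)/L$ is the quotient of $N^1(X')$ by its vertical classes. Let $\alpha\in\cA^\circ$ with $\deg\alpha\le1$. It is effective, and its degree on the generic fibre of $f$ is bounded. By Proposition \ref{prop:fibre} there is $g\in G'$ such that
\[
g\alpha=u+v,\qquad u\in\Pi_0,\quad v\in L .
\]
Here $\Pi_0\subset\Eff(X)$ is the cone spanned by the strict transforms of the $P_j$, and $u$ is bounded independently of $\alpha$.

We claim that $v$ is bounded as well. Since $g$ fixes $v$, the class $\alpha-v=g^{-1}u$ is effective. So $\deg v\le1$. Thus $u+v$ is an effective class of bounded degree, and it stays in a compact set. This proves the claim.

Consequently there is $t>0$, independent of $\alpha$, with $E+tv\in\Pi_L$. Then
\[
g(E+t\alpha)=tu+(E+tv)\in\Pi_0+\Pi_L .
\]
This settles the effective case. In the nef case $E+t\alpha$ is ample, and we apply Lemma \ref{lem:regular} to $G'$ and $\Pi_0+\Pi_L$.
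\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
\emph{Proof of $(a)\Rightarrow(b)$.} Let $\cA^e=\Gamma\Pi$, where $\Pi$ is spanned by nonzero integral classes $a_1,\dots,a_r$. Let $D\in\cA$ satisfy $\deg gD\ge\delta>0$ for all $g\in\Gamma$. We must find an effective part of $D$. Take $H$ ample and write
\[
D+\tfrac1iH=g_i\sum_jx_{ij}a_j,\qquad g_i\in\Gamma,\quad x_{ij}\ge0 .
\]
Then $\sum_jx_{ij}\deg a_j\ge\deg g_i^{-1}D\ge\delta$. Along a subsequence there are therefore a fixed $j$ and a fixed $\delta'>0$ with $x_{ij}\ge\delta'$, so that
\[
D+\tfrac1iH-\delta'g_ia_j\in\cA .
\]
The integral classes $g_ia_j\in\cA^e$ have bounded degree. So they equal a fixed class $a\ne0$ along a further subsequence. In the limit $D-\delta'a\in\cA$.

\medskip
\emph{Proof of $(b)\Rightarrow(a)$, assuming the conjecture for the Iitaka fibres.}

\emph{Step 1. Every $D\in\cD_\Gamma$ is effective.}
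We may assume that $0<\deg D<1$. The orbit of $D$ stays away from zero, so $D$ has an effective part by (b). Consider the classes $0\ne E\in\cA^e$ such that $\lambda D-E\in\cA$ for some $\lambda>0$. Among them choose one for which $\dim L(E)$ is maximal. Let $G$, $\Pi$ and $t$ be given by Proposition \ref{prop:local}.

Since $G$ fixes $E$, the convex cone $\cD_G$ contains $E$. So for $\alpha\in\cD_G\cap\cA^\circ$ with $\deg\alpha\le1$ we have
\[
E+t\alpha\in\cD_G\cap G\Pi .
\]
The right-hand side is contained in $\cA^e$, and it is closed by Lemma \ref{lem:dickson}(b). We have $D\in\cD_\Gamma\subset\cD_G$, so by \eqref{eq:closure} we can let $\alpha$ tend to $D$. Hence $E'=E+tD$ lies in $\cA^e$.

The class $E+E'$ is among those considered above, because
\[
(2\lambda+t)D-(E+E')=2(\lambda D-E)\in\cA .
\]
By maximality $L(E+E')=L(E)$. So $E'$ lies in $L(E)$, and therefore so does $D$. Now Lemma \ref{lem:vertical}, applied to $v=\lambda D-E$, shows that $\lambda D$ is effective.

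\emph{Step 2. The cone $\cD_\Gamma$ is rational polyhedral.}
Let $0\ne D\in\cD_\Gamma$. By Step 1 we can apply Proposition \ref{prop:local} to $E=D$. Let $P$ be the convex hull of $\cD_\Gamma\cap\Gamma\Pi$. By Lemma \ref{lem:dickson}(b) it is a rational polyhedral cone contained in $\cD_\Gamma$. As in Step 1, we have $D+t\alpha\in P$ for all $\alpha\in\cD_\Gamma$ with $\deg\alpha<1$. Therefore
\[
D\in P\subset\cD_\Gamma\subset P+\R D .
\]
Since $P$ is polyhedral, it coincides with $P+\R D$ near $D$. So $\cD_\Gamma$ coincides with $P$ near $D$. The slice $\cD_\Gamma\cap\{\deg=1\}$ is compact. Hence $\cD_\Gamma$ is a finite union of rational polyhedral cones, and it is convex.

By Lemma \ref{lem:type} and Step 1 we get $\cA_+=\Gamma\cD_\Gamma\subset\cA^e$. The opposite inclusion holds because $\cA^e$ is spanned by rational classes. This proves (a).

\medskip
\emph{Proof of $(b)\Rightarrow(c)$.} Fix an ample divisor $H$. Choose $g_i\in\Gamma$ such that $g_iD$ is so small that $ig_iD\le H$. Take $A_i=g_i^{-1}H$.

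\medskip
\emph{Proof of $(c)\Rightarrow(b)$.} Let $\psi_i\colon X\dashrightarrow Z_i$ be the ample model of $A_i$. It is a birational contraction, and a morphism in the nef case. The pair $(Z_i,\psi_{i*}B)$ is klt with torsion log canonical divisor, and $N_i=\psi_{i*}A_i$ is an ample integral divisor of bounded volume.

We first note that
\begin{equation}\label{eq:positive}
iD\le\psi_i^*N_i .
\end{equation}
This is clear in the nef case. In the effective case we use the divisorial Zariski decomposition \cite[Chapter III]{Nak04}. We have $N_\sigma(D)=0$, since $D$ has no effective part. So $N_\sigma(A_i)\le N_\sigma(A_i-iD)$ as divisors. As $\psi_i^*N_i=A_i-N_\sigma(A_i)$, this gives \eqref{eq:positive}.

Let $m$ be as in Theorem \ref{thm:birkar}, and apply that theorem to a general member of $|mN_i|$. We get very ample divisors $H_i$ on $Z_i$ such that $H_i^n$ and $M_i\cdot H_i^{n-1}$ are bounded. Here $M_i$ is the mobile part of this member, which is reduced. Pass to a resolution on which $M_i$ is free. There $M_i^n\ge1$ and $mN_i\cdot M_i^{n-1}\le(mN_i)^n$. Siu's inequality \cite[Theorem 2.2.15]{Laz04} gives
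\[
N_i\le n\,(N_i\cdot M_i^{n-1})\,M_i,\qquad M_i\le n\,(M_i\cdot H_i^{n-1})\,H_i .
\]
Together with \eqref{eq:positive} we obtain $iD\le c\,\psi_i^*H_i$, with $c$ independent of $i$.

The classes $\psi_i^*H_i$ are big, movable and integral. In the nef case they are nef and Cartier. Their volumes are bounded integers. By Theorem \ref{thm:ser} there are $g_i\in\Gamma$ such that $g_i\psi_i^*H_i$ takes finitely many values. Hence $\deg g_iD=O(1/i)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Statements (b) and (c) are equivalent by Theorem \ref{thm:one}. Under Assumption \ref{ass:gmm}, Conjecture \ref{conj:cone}(2) over a point is equivalent to the effective cone conjecture \cite[Theorem 1.5]{GLSW24}. So (a) implies (b), again by Theorem \ref{thm:one}.

Assume (b). We prove the effective cone conjecture for pairs of dimension at most $n$ by induction, first on the dimension and then on the Picard number. Let $E\ne0$ be effective. Either its Iitaka fibre has smaller dimension, or $T$ is a point. In the latter case $\varphi$ contracts $E$, so $\rho(X')<\rho(X)$. Hence Theorem \ref{thm:one} gives the inductive step. Now (a) follows from Corollary \ref{cor:relative}.
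\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:closed}]
The nef cone conjecture holds for the Iitaka fibres by the results recalled in the introduction and Remark \ref{rem:face}. Statement (b) of Theorem \ref{thm:one} holds trivially. So (a) holds, and Lemma \ref{lem:type} provides a fundamental domain.
\end{proof}

\begin{remark}
Induction on the dimension works equally in the nef case, using Remark \ref{rem:face} and Corollary \ref{cor:relative}. So Conjecture \ref{conj:cone}(1) alone, in relative dimension at most $n$, is equivalent to the nef case of Theorem \ref{thm:one}(b), or of (c), for all pairs of dimension at most $n$. This involves no hypothesis on the movable cone or on the number of minimal models.
\end{remark}

\section{Two examples}\label{sec:ex}

\subsection{K3 surfaces}

In the classical case, statement (c) can be checked by the geometry of numbers, without constructing any automorphism.

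Let $X$ be a projective K3 surface, and let $D\ne0$ be a nef class without effective part. Then $D^2=0$, and the ray of $D$ is irrational by Riemann--Roch. Choose an isotropic real class $D'$ with $D\cdot D'=1/2$. Set
\[
h_\tau=e^\tau D+e^{-\tau}D',\qquad |v|_\tau^2=2(v\cdot h_\tau)^2-v^2 .
\]
The covolume of the N\'eron--Severi lattice for the Euclidean norm $|\cdot|_\tau$ does not depend on $\tau$, and $|v\cdot w|\le|v|_\tau|w|_\tau$. So lattice vectors of norm less than one are isotropic and mutually orthogonal, hence proportional.

Suppose that there is such a nonzero vector for every large $\tau$. By continuity one can take the same vector $v$ throughout. Then $v\cdot D=0$, so $v$ is proportional to $D$, which is impossible.

So there are $\tau_i\to\infty$ for which all nonzero lattice vectors have norm at least one. By Minkowski's second theorem the covering radius is then bounded. For a large constant $R$, a lattice vector $A_i$ nearest to $Rh_{\tau_i}$ lies in the positive cone and has bounded square. Moreover $A_i\cdot D\to0$, because $|D|_{\tau_i}\to0$. Reflections in $(-2)$-curves move $A_i$ into the nef cone without increasing $A_i\cdot D$. Finally $A_i-sD$ is big for $0\le s<1/(2A_i\cdot D)$. Passing to a subsequence gives (c).

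\subsection{A log canonical pair}

The implication $(b)\Rightarrow(a)$ is not a formal property of convex cones. Let $X$ be the blow-up of $\mathbb P^2$ in nine very general points, and let $B$ be the strict transform of the cubic through them. Then $(X,B)$ is log canonical and $K_X+B\sim0$. The cone $\Psef(X)$ is spanned by $B$ and infinitely many $(-1)$-curves. So every nonzero pseudoeffective class has an effective part, and (b) and (c) hold trivially. However $\Aut(X)$ is trivial, so (a) fails. Here $B$ is nef but not semiample, and the conclusion of Proposition \ref{prop:local} fails for $E=B$.

\end{document}
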